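\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\soft}{(\mathrm{soft})}

\begin{document}

\title[Soft edge of the spiked elliptic Ginibre ensemble]{A Short Proof of the Soft Edge Crossover for the Spiked Elliptic Ginibre Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic Ginibre ensemble, singular values, Pfaffian point process, Fredholm Pfaffian}

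\begin{abstract}
Liu and Wang showed that the singular values of the spiked elliptic Ginibre ensemble form a Pfaffian point process, and that the law of the largest one converges to a Fredholm Pfaffian when the coupling $\tau$ is at distance of order $N^{-1/3}$ from $1$. We give a short proof, starting from the matrix density. The correlation functions are read off from the Gaussian normalization constant by shifting its parameters. The limit then follows by dominated convergence from two elementary inequalities, one on a circle and one on a pair of rays. The argument also covers odd sizes, and rectangular matrices with a fixed number of extra rows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The elliptic Ginibre ensemble joins Ginibre's complex Gaussian matrices \cite{Gin}, at $\tau=0$, to the Gaussian Unitary Ensemble (GUE), at $\tau=1$. Its eigenvalues are determinantal, and their local statistics cross over from one type to the other when $1-\tau$ is of order $N^{-1}$ in the bulk \cite{FKS} and $N^{-1/3}$ at the edge \cite{Ben}. Its singular values were treated later by Kanazawa and Kieburg \cite{KK}, who found that they are Pfaffian.

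Liu and Wang \cite{LW} added a covariance matrix, in the spirit of the spiked Wishart ensemble of \cite{BBP}. Let $M=N+\nu$ with $\nu\geq0$, let $\tau\in(0,1)$, and let $\Sigma$ be an $N\times N$ Hermitian matrix with eigenvalues $\sigma_1,\dots,\sigma_N>\tau$. Their model is the random matrix $X\in\mathbb C^{M\times N}$ with density proportional to
\begin{equation}\label{model}
\exp\Big\{-\frac{\eta}{\tau}\Tr(X^*X\Sigma)+\eta\re\Tr (X_0^2)\Big\},\qquad \eta=\frac{\tau}{1-\tau^2},
\end{equation}
where $X_0$ is the top $N\times N$ block of $X$. Their main result \cite[Theorems 1.4 and 1.5]{LW} is the soft edge limit of the eigenvalues of $X^*X$ when $1-\tau$ is of order $N^{-1/3}$.

The proof in \cite{LW}, the only one we know of, has four stages. The joint density is computed from a unitary group integral of \cite{KK} and a variant of de Bruijn's formula. A kernel is found by extending a theorem of Rains and inverting a Gram matrix. Two of its entries are rewritten in terms of a confluent hypergeometric function. Finally, the expansion of that function splits them into main terms and remainders, which are estimated by steepest descent on contours made of several pieces.

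The proof below needs none of these stages. It uses two classical identities, the Harish-Chandra--Itzykson--Zuber formula \eqref{hciz} and Schur's Pfaffian \eqref{schur}, and it produces a finite $N$ kernel that already has the shape of its limit.

The method has clear antecedents. Br\'ezin and Hikami \cite{BH1,BH2} obtained the correlation functions of the GUE with an external source by shifting the eigenvalues of the source and writing the resulting sums as residues. The discrete counterpart, with Macdonald difference operators, was suggested by Borodin and Corwin \cite[Remark 2.2.15]{BC}. It was carried out by Aggarwal \cite{Agg} for the Schur process, and by Ghosal \cite{Gho}, using Schur's Pfaffian, for the Pfaffian Schur process of \cite{BR}. The derivative principle for invariant ensembles (see \cite{KZ}) is a related idea. Our observation is that this method applies to \eqref{model}, with $\Sigma$ as the source, and that the kernel it gives makes the asymptotics elementary.

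\subsection{Main results}

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $X^*X$. Their $k$-point correlation function $R_N^{(k)}$ is the continuous density on $(0,\infty)^k$ of the measure $\mathbb E\sum_{\bj}\delta_{(\lambda_{j_1},\dots,\lambda_{j_k})}$. Here and below, $\bj=(j_1,\dots,j_k)$ runs over ordered tuples of distinct indices in $\{1,\dots,N\}$.

\medskip
\noindent{\bf Notation.} Square roots are principal, except that $\sqrt{z^2-1}$ means $z\sqrt{1-z^{-2}}$ for $|z|>1$. For real $c$, the contour $\Lambda_c=\{c+re^{\pm i\pi/3}:r\geq0\}$ is oriented upwards. Given an antisymmetric function $s$ and two families of complex measures $\alpha_x,\beta_x$, we write
\begin{equation}\label{template}
K[s,\alpha,\beta](x,y)=\begin{bmatrix}DS(x,y)&S(x,y)\\-S(y,x)&IS(x,y)\end{bmatrix},
\end{equation}
where
\begin{gather*}
DS(x,y)=\iint s(w,w')\,\alpha_x(dw)\alpha_y(dw'),\qquad
S(x,y)=\iint\frac{\alpha_x(dw)\beta_y(dz)}{s(w,z)},\\
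IS(x,y)=\iint s(z,z')\,\beta_x(dz)\beta_y(dz').
\end{gather*}
Multiplying $\alpha_x$ by $f(x)$ and $\beta_x$ by $g(x)$ multiplies $\Pf[K(x_i,x_j)]_{i,j=1}^k$ by $\prod_i f(x_i)g(x_i)$. We call this a \emph{change of gauge}.

\medskip
From now on we put
\begin{equation}\label{sG}
b_j=\frac{\sigma_j}{\tau}>1,\qquad s(z,w)=\frac{z-w}{zw-1},\qquad G(z)=z^{-\nu}\prod_{j=1}^N s(b_j,z).
\end{equation}
The first theorem is the exact formula.

\begin{thm}\label{finite}
Let $\Gamma$ be an anticlockwise circle with the closed unit disc in its interior, and suppose that $\max_{z\in\Gamma}\re z<c<\min_j b_j$. For $x>0$ put
\[
\alpha_x(dw)=\frac{e^{-xw}}{G(w)\sqrt{w^2-1}}\frac{dw}{2\pi i}\ \text{ on }\Lambda_c,\qquad
\beta_x(dz)=\frac{e^{xz}G(z)}{\sqrt{z^2-1}}\frac{dz}{2\pi i}\ \text{ on }\Gamma,
\]
and let $K_N=K[s,\alpha,\beta]$. Then for all $M\geq N$ and $k\geq1$,
\[
R_N^{(k)}(\lambda_1,\dots,\lambda_k)=\eta^k\Pf\big[K_N(\eta\lambda_i,\eta\lambda_j)\big]_{i,j=1}^k .
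\]
\end{thm}

The limit is built in the same way.

\begin{defn}\label{softdef}
Let $\kappa,\pi_1,\dots,\pi_m>0$ and $0<\delta<\min\{\kappa,\pi_1,\dots,\pi_m\}$. Put
\[
s^\infty(z,w)=\frac{z-w}{z+w},\qquad
\Psi_u(z)=e^{-\frac13(z-\kappa)^3+u(z-\kappa)}\prod_{j=1}^m\frac{z-\pi_j}{z+\pi_j},
\]
and, with both contours oriented upwards,
\[
\alpha^\infty_u(dw)=\frac{1}{\Psi_u(w)\sqrt{2w}}\frac{dw}{2\pi i}\ \text{ on }\Lambda_\delta,\qquad
\beta^\infty_u(dz)=\frac{\Psi_u(z)}{\sqrt{2z}}\frac{dz}{2\pi i}\ \text{ on }\tfrac{\delta}{2}+i\mathbb R.
\]
We set $K^{\soft}=K[s^\infty,\alpha^\infty,\beta^\infty]$, which is independent of $\delta$ by Cauchy's theorem, and
\begin{equation}\label{series}
F^{\soft}(\kappa,\pi;x)=1+\sum_{k=1}^\infty\frac{(-1)^k}{k!}\int_{(x,\infty)^k}\Pf\big[K^{\soft}(u_i,u_j)\big]_{i,j=1}^k\,du_1\cdots du_k .
\end{equation}
\end{defn}

\begin{thm}\label{main}
Fix $\kappa>0$ and integers $\nu\geq0$ and $0\leq m\leq n$. Let $\tau=1-2^{2/3}N^{-1/3}\kappa$ and
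\[
\sigma_j=\tfrac12(1+\tau^2)+2^{-4/3}N^{-1/3}(1-\tau^2)(\pi_j-\kappa),\qquad 1\le j\leq m,
\]
and suppose that $\sigma_{m+1},\dots,\sigma_n\geq1$ and $\sigma_{n+1}=\dots=\sigma_N=1$. Then for every $k\geq1$
\begin{multline}\label{corrlimit}
\lim_{N\to\infty}\big(2^{\frac43}N^{\frac13}\big)^kR_N^{(k)}\big(4N+2^{\frac43}N^{\frac13}u_1,\dots,4N+2^{\frac43}N^{\frac13}u_k\big)\\
=\Pf\big[K^{\soft}(u_i,u_j)\big]_{i,j=1}^k.
\end{multline}
Moreover, the series \eqref{series} converges absolutely and
\begin{equation}\label{maxlimit}
\lim_{N\to\infty}\mathbb P\big(\lambda_{\max}\leq4N+2^{\frac43}N^{\frac13}x\big)=F^{\soft}(\kappa,\pi;x).
\end{equation}
Both limits are uniform for $u_1,\dots,u_k,x$ in compact subsets of $\mathbb R$, for $\pi_1,\dots,\pi_m$ in compact subsets of $(0,\infty)$, and for $\sigma_{m+1},\dots,\sigma_n\in[1,\infty)$.
\end{thm}

Theorems 1.4 and 1.5 of \cite{LW} are the case where $\nu=0$, $N$ is even, and $\sigma_{m+1},\dots,\sigma_n$ stay in a compact subset of $(1,\infty)$.

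\begin{rem}\label{contourrem}
One contour in the statement of \cite{LW} needs correcting. The integrands there are those of Definition \ref{softdef}, once the opposite orientation of $\Lambda_\delta$ is taken into account, but the line $\frac\delta2+i\mathbb R$ is bent towards $e^{\pm2\pi i/3}\infty$. This does not affect $DS$ or $S$. In $IS$, however, the bent contours pass through the pole $z+z'=0$, and the integral then depends on the free parameter $\delta$. The contours of $IS$ have to stay in the right half-plane. The exact difference is given in \eqref{bent}.
\end{rem}

Theorem \ref{finite} is proved in Sect.~\ref{sectkernel} and Theorem \ref{main} in Sect.~\ref{sectedge}. Sect.~\ref{sectmisc}, which neither proof uses, compares our formulas with those of \cite{LW} and recovers their joint density. We do not discuss the results of \cite{LW} for fixed $\tau$ or at the hard edge.

\section{Correlation kernels}\label{sectkernel}

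We first state the two classical identities. Write $\Delta(b)=\prod_{i<j}(b_i-b_j)$. If $B$ and $W$ are $N\times N$ Hermitian matrices with simple eigenvalues $b_i$ and $\mu_j$, then \cite{HC,IZ}
\begin{equation}\label{hciz}
\int_{\mathcal U(N)}e^{-\Tr(UWU^*B)}\,dU=c_N\frac{\det[e^{-b_i\mu_j}]_{i,j=1}^N}{\Delta(b)\Delta(\mu)},
\end{equation}
where $dU$ is the Haar probability measure and $c_N\neq0$ depends only on $N$. Schur's identity (see \cite[III.8, Example 5]{Mac}) is
\begin{equation}\label{schur}
\Pf\Big[\frac{a_i-a_j}{a_i+a_j}\Big]_{i,j=1}^{2k}=\prod_{i<j}\frac{a_i-a_j}{a_i+a_j}.
\end{equation}

For a list $y=(y_1,\dots,y_r)$ of any length, put
\[
P(y)=\prod_{i<j}s(y_i,y_j).
\]
This function is antisymmetric. The substitution $a_i=(y_i-1)/(y_i+1)$ turns \eqref{schur} into
\begin{equation}\label{PPf}
P(y_1,\dots,y_{2k})=\Pf[s(y_i,y_j)]_{i,j=1}^{2k}.
\end{equation}
We will also use the relations
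\begin{equation}\label{inv}
s(1/w,z)=s(w,1/z)=1/s(w,z).
\end{equation}
They allow us to replace one argument of $P$ by taking a residue.

\begin{lem}\label{residue}
As rational functions of $y$ and $z$,
\[
\Res_{w=y_j}P(y,1/w,z)=-(y_j^2-1)\,P(y_1,\dots,y_{j-1},z,y_{j+1},\dots,y_r).
\]
\end{lem}

\begin{proof}
Move the pair $(1/w,z)$ to the position just after $y_j$. This is an even permutation. At $w=y_j$, the two factors that link any other argument to $y_j$ and to $1/w$ cancel by \eqref{inv}. What is left is $P(y_1,\dots,z,\dots,y_r)$ times $s(y_j,1/w)=(y_jw-1)/(y_j-w)$, and the latter has residue $-(y_j^2-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Put $Y=\sqrt\eta\,X$ and $B=\Sigma/\tau$. We must show that the eigenvalues $\mu_j=\eta\lambda_j$ of $Y^*Y$ have correlation functions $\varrho_k(x)=\Pf[K_N(x_i,x_j)]$. The law of $Y$ is
\[
Z(b)^{-1}e^{-\Tr(Y^*YB)}\,\mathfrak m(dY),\qquad \mathfrak m(dY)=e^{\re\Tr (Y_0^2)}\,dY .
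\]
The measure $\mathfrak m$ does not depend on $B$ and is invariant under $Y\mapsto\diag(U,I_\nu)YU^*$ for $U\in\mathcal U(N)$. So we may take $B=\diag(b_1,\dots,b_N)$. We may also take the $b_j$ distinct, because both sides of the claim, integrated against a continuous function with compact support in $(0,\infty)^k$, are continuous in $b$.

\medskip
\textbf{Step 1: Normalization constant.}
The integral $Z(b)$ factorizes into Gaussian integrals. A diagonal entry $Y_{jj}$ gives $\pi/\sqrt{b_j^2-1}$, a pair $(Y_{ij},Y_{ji})$ with $i<j\leq N$ gives $\pi^2/(b_ib_j-1)$, and an entry $Y_{ij}$ with $i>N$ gives $\pi/b_j$. Hence
\begin{equation}\label{Q}
Q(b):=\pi^{-MN}\Delta(b)Z(b)=P(b)\prod_{j=1}^N\frac{1}{b_j^{\nu}\sqrt{b_j^2-1}} .
\end{equation}
Let $Q_{\bj}(z_1,\dots,z_k)$ be the right-hand side with $b_{j_l}$ replaced by $z_l$ for $l=1,\dots,k$. It is holomorphic when all $|z_l|>1$, and it tends to $0$ when any one $z_l$ tends to infinity.

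\medskip
\textbf{Step 2: Shifting the parameters.}
Let $F$ be a bounded symmetric function on $(0,\infty)^N$. Averaging over $U$ with \eqref{hciz} gives
\begin{equation}\label{average}
Q(b)\,\mathbb EF(\mu)=c_N\pi^{-MN}\int F(\mu)\frac{\det[e^{-b_i\mu_j}]}{\Delta(\mu)}\,\mathfrak m(dY).
\end{equation}
This holds for every $b\in(1,\infty)^N$, since both sides vanish if two $b_j$ coincide. Take $F(\mu)=\sum_{\bj}\exp(-\sum_l t_l\mu_{j_l})$ with $t_1,\dots,t_k\geq0$. Expanding the determinant and using the symmetry of $F$, we see that $F(\mu)\det[e^{-b_i\mu_j}]$ is the sum over $\bj$ of the same determinant with each $b_{j_l}$ replaced by $b_{j_l}+t_l$. Apply \eqref{average} with $F=1$ to each term. The result is
\begin{equation}\label{laplace}
\mathbb E\sum_{\bj}e^{-t_1\mu_{j_1}-\dots-t_k\mu_{j_k}}=\sum_{\bj}\frac{Q_{\bj}(b_{j_1}+t_1,\dots,b_{j_k}+t_k)}{Q(b)}.
\end{equation}
If $h$ is holomorphic in $|z|>1$ and vanishes at infinity, Cauchy's formula gives, for $\re p\geq c$,
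\begin{equation}\label{borel}
\int_0^\infty e^{-px}\oint_\Gamma e^{xz}h(z)\frac{dz}{2\pi i}\,dx=\oint_\Gamma\frac{h(z)}{p-z}\frac{dz}{2\pi i}=h(p).
\end{equation}
Use this in each variable of \eqref{laplace}. A finite complex measure on $(0,\infty)^k$ is determined by its Laplace transform, so
\begin{equation}\label{sumformula}
\varrho_k(x)=\oint_{\Gamma^k}\sum_{\bj}\frac{Q_{\bj}(z)}{Q(b)}\prod_{l=1}^k e^{x_l(z_l-b_{j_l})}\frac{dz_l}{2\pi i}.
\end{equation}

\medskip
\textbf{Step 3: Summation by residues.}
We claim that the sum in \eqref{sumformula}, exponentials included, equals
\begin{equation}\label{wint}
\int_{\Lambda_c^k}\frac{P(b,1/w_1,z_1,\dots,1/w_k,z_k)}{P(b)}
\prod_{l=1}^k\frac{(w_l/z_l)^\nu\,e^{x_l(z_l-w_l)}}{\sqrt{z_l^2-1}\sqrt{w_l^2-1}}\frac{dw_l}{2\pi i}.
\end{equation}
Since $x_l>0$, each $w_l$-contour can be closed to the right, clockwise. By \eqref{inv}, the poles of $P$ in $w_l$ are at its other arguments, and among these only the $b_j$ lie to the right of $\Lambda_c$. By Lemma \ref{residue}, the pole $w_l=b_j$ removes the pair $(1/w_l,z_l)$, puts $z_l$ in the place of $b_j$, and yields a factor $b_j^2-1$. In particular $b_j$ is no longer a pole for the remaining variables. After $k$ steps we have a sum over distinct indices $\bj$, and by \eqref{Q} its terms are those of \eqref{sumformula}.

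Finally, we separate the factors that involve $b$, using \eqref{inv}:
\[
\frac{P(b,1/w_1,z_1,\dots,1/w_k,z_k)}{P(b)}\prod_{l=1}^k\Big(\frac{w_l}{z_l}\Big)^\nu=P(1/w_1,z_1,\dots,1/w_k,z_k)\prod_{l=1}^k\frac{G(z_l)}{G(w_l)}.
\]
Therefore
\[
\varrho_k(x)=\int P(1/w_1,z_1,\dots,1/w_k,z_k)\prod_{l=1}^k\alpha_{x_l}(dw_l)\,\beta_{x_l}(dz_l).
\]
By \eqref{PPf} the integrand is a Pfaffian. Each variable occurs in exactly one factor of each of its terms, so we may integrate entry by entry. As $s(1/w,1/w')=s(w,w')$ and $s(1/w,z)=1/s(w,z)$, we obtain $\Pf[K_N(x_i,x_j)]$.
\end{proof}

\section{Soft edge limits}\label{sectedge}

\subsection{Rescaling}

Put
\[
L=(2N)^{1/3},\qquad \rho=\frac1{2\eta L}=\frac{\kappa(1+\tau)}{\tau L^2},\qquad \kappa_N=\frac{2\kappa}{1+\tau},\qquad \hat z=1+\rho z .
\]
Then $\tau=1-2\kappa/L$, and $\kappa_N$ decreases to $\kappa$. The edge scaling reads $\lambda=4N+2Lu$, that is, $x=\eta\lambda=(L^2+u)/\rho$. We have
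\[
s(\hat z,\hat w)=s^N(z,w):=\frac{z-w}{z+w+\rho zw}.
\]
From $\tau^{\mp1}=1+\rho(\kappa_N\pm L)$ we get
\begin{equation}\label{bulkfactor}
s(1/\tau,\hat z)=\tau\,\frac{L-\zeta}{L+\zeta},\qquad \zeta=z-\kappa_N .
\end{equation}
The hypotheses on $\Sigma$ say that $b_j=1+\rho p_j$, where
\begin{equation}\label{pj}
p_j=\pi_j+\kappa_N-\kappa\quad(j\leq m),\qquad p_j\geq L\quad(m<j\leq n).
\end{equation}
Thus, up to a nonzero factor independent of $z$, the function $e^{x\hat z}G(\hat z)$ equals
\[
\Psi^N_u(z)=E_N(z-\kappa_N)\,e^{u(z-\kappa)}H_N(z),
\]
where
\[
E_N(\zeta)=e^{L^2\zeta}\Big(\frac{L-\zeta}{L+\zeta}\Big)^N,\qquad
H_N(z)=\frac{(-1)^m}{\hat z^{\nu}}\prod_{j=1}^n\frac{s^N(p_j,z)}{s(1/\tau,\hat z)} .
\]
Write $r_N(z)=\rho^{-1/2}\sqrt{\hat z^2-1}$, and let $\widetilde K_N=K[s^N,\alpha^N,\beta^N]$ with
\[
\alpha^N_u(dw)=\frac{1}{\Psi^N_u(w)r_N(w)}\frac{dw}{2\pi i},\qquad
\beta^N_u(dz)=\frac{\Psi^N_u(z)}{r_N(z)}\frac{dz}{2\pi i}
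\]
on the preimages of $\Lambda_c$ and $\Gamma$ under $z\mapsto\hat z$. The substitution contributes a factor $\sqrt\rho$ to each of $\alpha_x$ and $\beta_x$, and $2L\eta\rho=1$. After a change of gauge, Theorem \ref{finite} therefore becomes the exact identity
\begin{equation}\label{scaled}
(2L)^kR_N^{(k)}(4N+2Lu_1,\dots,4N+2Lu_k)=\Pf\big[\widetilde K_N(u_i,u_j)\big]_{i,j=1}^k .
\end{equation}

The next lemma takes the place of a steepest descent analysis. Circles of the family in (ii) also appear in \cite{LW}, where they are used to bound a remainder term.

\begin{lem}\label{bounds}
\begin{enumerate}
\item[(i)] $E_N(\zeta)\to e^{-\zeta^3/3}$ locally uniformly in $\mathbb C$.
\item[(ii)] Let $0<a<L$ and $u\geq-L^2/2$. On the circle with diameter $[-L^2/a,-a]$,
\[
\Big|\frac{L-\zeta}{L+\zeta}\Big|=\frac{L+a}{L-a}\qquad\text{and}\qquad
\big|E_N(\zeta)e^{u(\zeta+a)}\big|\leq E_N(-a)\,e^{-a|\zeta+a|^2/2}.
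\]
\item[(iii)] If $\xi=\re\zeta\geq0$ and $q=-\re(\zeta^2)\geq0$, then $\log|E_N(\zeta)|\geq\frac12\,\xi\min\{L^2,q\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $2N=L^3$, we have $\log E_N(\zeta)=L^2\zeta-L^3\operatorname{artanh}(\zeta/L)=-\zeta^3/3+\bo(L^{-2})$ for bounded $\zeta$.

(ii) The level set of $|L-\zeta|/|L+\zeta|$ through $-a$ is a circle symmetric about $\mathbb R$, and it contains $-L^2/a$. This gives the equality, and hence
\[
|E_N(\zeta)e^{u(\zeta+a)}|=E_N(-a)\,e^{(L^2+u)\re(\zeta+a)}.
\]
On a circle of diameter $D$ with rightmost point $-a$ we have $\re(\zeta+a)=-|\zeta+a|^2/D$. Here $D\leq L^2/a$.

(iii) Let $t=\log|(L+\zeta)/(L-\zeta)|\geq0$. Then
\[
t\leq\sinh t=\frac{2L\xi}{|L^2-\zeta^2|}\leq\frac{2L\xi}{L^2+q},
\]
so that $\log|E_N(\zeta)|=L^2\xi-Nt\geq\xi L^2q/(L^2+q)$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
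Let the $\pi_j$ range over a compact set $\Pi\subset(0,\infty)$. Fix $0<\delta<\min(\Pi\cup\{\kappa\})$ and $u_0<0$. Throughout, $N$ is large and $u\geq u_0$. Constants $C$ depend only on $\kappa,\Pi,\delta,u_0,n,\nu$.

\medskip
\textbf{Step 1: Contours.}
Take $\Lambda_\delta$ for $w$. For $z$ take the circle $\mathcal C_N$ on which $\zeta=z-\kappa_N$ runs through the circle of Lemma \ref{bounds}(ii), with $a=\kappa_N-\delta/2\in[\kappa/2,2\kappa]$. Its image under $z\mapsto\hat z$ has rightmost point $1+\rho\delta/2$, and its leftmost point is
\[
1+\rho\kappa_N-\frac{\rho L^2}{a}\longrightarrow1-\frac{2\kappa}{\kappa-\delta/2}<-1 .
\]
So the image surrounds the unit disc, and $|\hat z|\geq1+\rho\delta/2$ on both contours. Since all $p_j>\delta$, these contours are allowed in Theorem \ref{finite}.

For any points $z,z'$ of $\mathcal C_N\cup\Lambda_\delta$ we have $|z|\geq\delta/2$ and $|z+z'+\rho zz'|=|\hat z\hat z'-1|/\rho\geq\delta$. Also $|w-z|\geq\delta/2$ for $w\in\Lambda_\delta$ and $z\in\mathcal C_N$. For such points, it follows that
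\begin{equation}\label{cross}
|r_N(z)|\geq\sqrt\delta,\qquad |s^N(z,z')|\leq C|z||z'|,\qquad |s^N(w,z)|^{-1}\leq C|w||z| .
\end{equation}

\medskip
\textbf{Step 2: Uniform bounds.}
We claim that
\begin{align}
|\Psi^N_u(z)|&\leq Ce^{(\delta/2-\kappa)u}e^{-|z|},\qquad z\in\mathcal C_N,\label{zbound}\\
|\Psi^N_u(w)|^{-1}&\leq Ce^{(\kappa-\delta)u}e^{-|w|},\qquad w\in\Lambda_\delta.\label{wbound}
\end{align}
For $b>1$ we have $|s(b,\hat z)|\leq1$ on both contours, because
\[
|b\hat z-1|^2-|b-\hat z|^2=(b^2-1)(|\hat z|^2-1).
\]
On $\mathcal C_N$ we also have $|s(1/\tau,\hat z)|\geq\tau$, by \eqref{bulkfactor} and Lemma \ref{bounds}(ii). Hence $|H_N|\leq\tau^{-n}$ there, and \eqref{zbound} follows from parts (i) and (ii) of the lemma.

On $\Lambda_\delta$ we have $|p_j-w|\geq\frac{\sqrt3}2(p_j-\delta)\geq p_j/C$. So $|s^N(p_j,w)|^{-1}\leq C|w|$, and $|H_N(w)|^{-1}\leq C|w|^{n+\nu}$. Write $w=\delta+re^{\pm i\pi/3}$. Then
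\[
|e^{-u(w-\kappa)}|\leq e^{(\kappa-\delta)u}e^{|u_0|r},
\]
and $\zeta=w-\kappa_N$ has $\xi=r/2+\bo(1)$ and $q=r^2/2+\bo(1+r)$. By Lemma \ref{bounds}(iii) there is an $r_0$, independent of $N$, such that $|E_N(\zeta)|\geq e^{(|u_0|+2)r}$ for $r\geq r_0$. For $r\leq r_0$, the function $1/E_N(\zeta)$ is bounded by part (i). This proves \eqref{wbound}.

\medskip
\textbf{Step 3: Correlation functions.}
Parametrize $\mathcal C_N$ by signed arc length $t$ from $\delta/2$, with $|t|$ at most half the circumference. Then
\[
z(t)\to\delta/2+it,\qquad z'(t)\to i,\qquad |z(t)-\delta/2|\geq2|t|/\pi.
\]
Locally uniformly in the right half-plane we have $s^N\to s^\infty$ and $r_N(z)\to\sqrt{2z}$. By \eqref{bulkfactor} and \eqref{pj}, the factors $s(1/\tau,\hat z)$ and $s^N(p_j,z)$ with $j>m$ tend to $1$, while $s^N(p_j,z)\to(\pi_j-z)/(\pi_j+z)$ for $j\leq m$. With Lemma \ref{bounds}(i), this gives $\Psi^N_u\to\Psi_u$.

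So the integrands of $\widetilde K_N(u,v)$ converge pointwise to those of $K^{\soft}(u,v)$, uniformly for bounded $u,v$, for $\pi_j\in\Pi$ and for $\sigma_{m+1},\dots,\sigma_n\geq1$. The bounds \eqref{cross}--\eqref{wbound} provide one integrable majorant for all these parameters. By dominated convergence, $\widetilde K_N\to K^{\soft}$ with the same uniformity, and \eqref{scaled} gives \eqref{corrlimit}.

\medskip
\textbf{Step 4: Largest eigenvalue.}
This last step is standard; compare \cite{BBCS,LW}. Change gauge by dividing $\alpha^N_u$ by $e^{(\kappa-\delta)u}$ and $\beta^N_u$ by $e^{(\delta/2-\kappa)u}$. By \eqref{cross}--\eqref{wbound}, all entries of the new kernel are bounded by $C$ on $[u_0,\infty)^2$. Since $\Pf^2=\det$, Hadamard's inequality gives
\begin{equation}\label{hadamard}
\Big|\Pf\big[\widetilde K_N(u_i,u_j)\big]_{i,j=1}^k\Big|\leq C^k(2k)^{k/2}\prod_{i=1}^ke^{-\delta u_i/2},\qquad u_1,\dots,u_k\geq u_0 .
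\end{equation}
By inclusion--exclusion and \eqref{scaled},
\[
\mathbb P(\lambda_{\max}\leq4N+2Lx)=1+\sum_{k=1}^N\frac{(-1)^k}{k!}\int_{(x,\infty)^k}\Pf\big[\widetilde K_N(u_i,u_j)\big]_{i,j=1}^k\,du_1\cdots du_k .
\]
The series $\sum_kA^k(2k)^{k/2}/k!$ converges for every $A$. Dominated convergence, with \eqref{hadamard} and Step 3, now shows that \eqref{series} converges absolutely and that \eqref{maxlimit} holds, uniformly for $x\geq u_0$ and in the other parameters.
\end{proof}

\section{Miscellany}\label{sectmisc}

\subsection{Bent contours}

We justify Remark \ref{contourrem}. Let $\mathcal C_>=\{\delta/2+re^{\pm2\pi i/3}:r\geq0\}$, oriented upwards, and let $\Omega$ be the two sectors between $\mathcal C_>$ and $\frac\delta2+i\mathbb R$. In $\Omega$ the function $\Psi_u(z)/\sqrt{2z}$ is holomorphic and has Gaussian decay. As $\Omega$ does not meet $\Lambda_\delta$, bending the line leaves $S^{\soft}$ unchanged.

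Let $IS^{>}$ be the integral defining $IS^{\soft}$, but with both variables on $\mathcal C_>$. Its singularities lie at transversal crossings and are integrable. Bend first the variable attached to $u$, and then the variable $z$ attached to $v$. Each time we cross the pole where the two variables are opposite. For $\pm\im z>0$ its residue is
\[
\mp i\,\Psi_u(-z)\Psi_v(z)=\mp i\,e^{\frac23\kappa^3-\kappa(u+v)}\,e^{2\kappa z^2+(v-u)z}.
\]
In the first move this is integrated upwards over $\{\re z=\delta/2,\ |\im z|>\sqrt3\delta\}$. In the second it is integrated upwards over $(-\mathcal C_>)\cap\Omega$, the two segments joining $\pm i\sqrt3\delta/2$ to $\delta/2\pm i\sqrt3\delta$. Moving these paths to the imaginary axis, we find
\begin{equation}\label{bent}
IS^{\soft}(u,v)-IS^{>}(u,v)=\frac{e^{\frac23\kappa^3-\kappa(u+v)}}{\pi}\int_{\sqrt3\delta/2}^\infty e^{-2\kappa y^2}\sin\big((v-u)y\big)\,dy .
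\end{equation}
Since $IS^{\soft}$ does not depend on $\delta$, the integral $IS^{>}$ does.

\subsection{Singular value density}

Let the $b_j$ be distinct. For $k=N$, formula \eqref{sumformula} says that the joint density of the $x_j=\eta\lambda_j$ is proportional to $\det[e^{-(b_i+1)x_j}]\,\Phi_{N,\nu}(x)$, where
\[
\Phi_{N,\nu}(x)=\oint_{\Gamma^N}P(z)\prod_{j=1}^N\frac{e^{x_j(z_j+1)}}{z_j^\nu\sqrt{z_j^2-1}}\frac{dz_j}{2\pi i}.
\]
Theorem 1.1 of \cite{LW} states, for even $M$, the same formula with $\Pf[\langle\phi_i,\phi_j\rangle]_{i,j=1}^M$ in place of $\Phi_{N,\nu}$. Here $\phi_j(p)=I_0(2p\sqrt{x_j})$ for $j\leq N$, the function $\phi_{N+l}(p)$ is a constant multiple of $p^{2l-2}$, and
\[
\langle\phi,\chi\rangle=\int_{\mathbb R^2}\frac{p-q}{p+q}\,e^{-(p^2+q^2)/2}\big(\phi(p)\chi(q)-\phi(q)\chi(p)\big)\,dp\,dq .
\]
We check that the two are proportional. As in \cite{LW}, Gaussian integration in $p-q$ and then in $p+q$ gives
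\[
\langle e^{\gamma p^2},e^{\gamma'p^2}\rangle=\frac{4\pi(\gamma-\gamma')}{(1-\gamma-\gamma')\sqrt{1-2\gamma}\sqrt{1-2\gamma'}},\qquad|\gamma|,|\gamma'|<\tfrac12 .
\]
Inserting $I_0(2p\sqrt x)=\oint_{|z|=4}e^{x(z+1)+p^2/(z+1)}\frac{dz}{2\pi i(z+1)}$, we get $\langle\phi_i,\phi_j\rangle=-4\pi\,\Phi_{2,0}(x_i,x_j)$ for $i,j\leq N$. With \eqref{PPf}, this settles the case $\nu=0$. The general case follows by differentiating $\Phi_{M,0}$ at zero in its last $\nu$ variables, because the residue at $z_{r+1}=\infty$ gives
\[
\partial_{x_{r+1}}^{\,l}\Phi_{r+1,l}\big|_{x_{r+1}=0}=(-1)^r\,\Phi_{r,l+1}.
\]

\subsection{Relations between the sub-kernels}

For even $M=N$, our kernel is that of \cite[Theorem 1.2]{LW} after $\alpha_x$ is multiplied by $\eta e^{-x}/\sqrt{4\pi}$ and $\beta_x$ by $\sqrt{4\pi}\,e^x$. For $DS$ this is immediate. With $\varepsilon(x,y)=e^{-x-y}\Phi_{2,0}(x,y)$, the definitions of the other two entries in \cite{LW} become
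\[
S(x,y)=-\int_0^\infty\varepsilon(y,t)DS(x,t)\,dt,\qquad
IS(x,y)=\varepsilon(x,y)-\int_0^\infty\varepsilon(x,t)S(t,y)\,dt .
\]
To verify them for $K_N$, close $\Lambda_c$ into a clockwise loop around the $b_j$, integrate over $t$ by \eqref{borel}, and use
\[
\oint\frac{s(z,\xi)s(w,\xi)}{(\xi^2-1)G(\xi)}\frac{d\xi}{2\pi i}=\frac{G(w)-G(z)}{s(w,z)} .
\]
The right-hand side is the sum of the residues at $1/z$ and $1/w$, both outside the loop; those at $\pm1$ cancel since $N$ is even. In the first relation, the term $G(w)$ removes the poles of $\alpha_x$ and contributes nothing. In the second, take $w=1/z'$, where $z'$ is the variable of $\beta_y$, and use $G(1/z')=1/G(z')$.

\end{document}
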